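\documentclass[letterpaper]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{booktabs}
\usepackage{tabularx}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\gain}{gain}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf Feasible EFx Allocations Are Hard to Compute\\ Even When Optimization Is Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

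\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible goods among agents who have additive valuations and can accept only certain bundles, with leftover goods donated to a charity. Allocations that are feasibly envy-free up to any good (FEFx) always exist. Computing one is known to be hard, but only under constraints for which a single agent cannot even find her best bundle efficiently. We show that the problem remains hard when this obstacle is removed: it is PLS-complete for three agents whose feasible bundles are the matchings of a bipartite graph, or the sets of non-overlapping intervals. With five agents, even the weaker notion of strong FEF1 is PLS-complete, both for intersections of two partition matroids and for intervals. In all of these settings, FEF1 can be achieved in strongly polynomial time. For general downward-closed constraints with exact optimization oracles, we prove that two agents already require exponentially many queries. On the other hand, polynomially many queries suffice for any number of identical agents. The case of a single matroid per agent remains open.
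\end{abstract}

\section{Introduction}

Dividing indivisible goods fairly is a basic task in economics and computer science, and in practice the recipients can rarely use arbitrary combinations of goods \citep{suksompong2021}. A courier can take on several deliveries only if their time slots do not overlap, and a laboratory can run several experiments only if each of them has its own technician and its own instrument. Under such constraints, some goods may have to stay unallocated. It is customary to say that these goods go to a \emph{charity}, and to let each agent compare her bundle with those parts of the other bundles, and of the charity, that she could use herself.

Since envy cannot always be avoided, three relaxations have been studied. The most demanding one, \emph{feasible envy-freeness up to any good (FEFx)}, asks that an agent envy no usable part of a bundle once an arbitrary good is deleted from that bundle \citep{barman2023}. \emph{Strong FEF1} asks for this after the deletion of one suitably chosen good \citep{dror2023,lim2026}. \emph{FEF1} lets the deleted good depend on the part under comparison \citep{wu2021}. \citet{barman2023}, building on \citet{chaudhury2021}, showed that FEFx allocations always exist. Their proof is a local search: as long as some agent envies a part of the charity, an inclusion-minimal envied part is handed to an agent who envies it. As a single exchange may bring only a tiny improvement, the resulting algorithm runs in pseudo-polynomial time.

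The complexity of the weakest notion is now well understood. \citet{hu2026} computed FEF1 allocations efficiently under budget constraints. \citet{lim2026} did so for all downward-closed constraints under which each agent can find an almost optimal feasible subset of a given set of goods, which includes intersections of two matroids. The two stronger notions are NP-hard under budget constraints \citep{barman2023,lim2026}. However, these reductions work by forcing an agent to solve a knapsack problem, so they say nothing about constraints under which optimization is easy. \citet{barman2023} asked whether FEFx allocations can be computed in polynomial time under matroid constraints, and \citet{lim2026} list this question as open. Behind it lies a more general one: is optimization the only obstacle, or is it hard in itself to reconcile the agents' claims?

In this paper, we show that optimization is not the only obstacle. Both FEFx and strong FEF1 are PLS-complete for a constant number of agents under two textbook classes of constraints, namely intersections of two partition matroids and interval constraints. Thus, the local search behind the existence proof is as hard as any local search, and it cannot be replaced by a polynomial-time algorithm of any kind unless all problems in PLS can be solved in polynomial time. We do not resolve the question of \citet{barman2023} for a single matroid; our results settle the next case, that of two matroids.

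\subsection{Our Results}

All valuations are nonnegative and additive, and fairness is required towards the other agents as well as towards the charity. Section~\ref{sec:prelim} contains the definitions and shows that our problems belong to PLS whenever optimization is easy (Proposition~\ref{prop:pls}).

In Section~\ref{sec:main}, we prove our main result (Theorem~\ref{thm:main}). Computing an FEFx allocation is PLS-complete for three agents, when each agent's feasible bundles are the matchings of her own bipartite graph. For strong FEF1, the same holds with five agents and vertex capacities of at most three. Both statements also hold when each agent associates a time interval with every good and needs her intervals to be disjoint. The difficulty in proving such a result is that fair allocations with charity tend to be plentiful, and \emph{every} one of them must encode a solution of a hard problem. In particular, an algorithm may try to serve one agent first and give her the bundle that she likes best. In our instances, a bundle either encodes a cut of a graph or contradicts itself. A contradictory bundle leaves another agent with nothing valuable to choose, and it contains a part that this agent then envies. Hence fairness between agents forces the bundles to encode cuts, and fairness towards the charity forces one of these cuts to be locally optimal.

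In Section~\ref{sec:oracle}, we give an unconditional lower bound. With exact optimization oracles for arbitrary downward-closed constraints, every randomized algorithm for strong FEF1 or FEFx needs $2^{\Omega(m)}$ queries, where $m$ is the number of goods, even for two agents (Theorem~\ref{thm:oracle}). The oracle algorithm of \citet{lim2026} for FEF1 therefore has no analogue for the stronger notions, however accurate the oracle is.

In Section~\ref{sec:identical}, we show that these lower bounds need agents who differ. For $n$ identical agents, an FEFx allocation can be computed with $O(nm)$ oracle calls (Theorem~\ref{thm:identical}). The algorithm reverses the usual direction of the search: it lowers a common utility threshold until $n$ bundles have been formed. It also applies to arbitrary identical monotone valuations without constraints, for which computing a complete EFX allocation takes exponentially many queries \citep{plaut2020}.

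Table~\ref{tab:results} gives an overview.

\begin{table}[t]
\caption{Complexity of computing fair allocations with charity, for $n$ agents and $m$ goods. The polynomial bounds for FEF1 follow from \citet[Theorem~3.1, Corollary~3.2, Remark~3.11]{lim2026}. The NP-hardness results are due to \citet{lim2026} and \citet{barman2023}, respectively.}
\label{tab:results}
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}X l l l l@{}}
\toprule
Constraints & FEF1 & Strong FEF1 & FEFx & Reference\\
\midrule
Budgets & Polynomial & NP-hard & NP-hard & \\
One matroid & Polynomial & Open & Open & \\
\midrule
Two partition matroids & Polynomial & PLS-complete, $n=5$ & PLS-complete, $n=3$ & Theorem~\ref{thm:main}\\
Intervals & Polynomial & PLS-complete, $n=5$ & PLS-complete, $n=3$ & Theorem~\ref{thm:main}\\
Exact oracles & Polynomial & $2^{\Omega(m)}$ queries, $n=2$ & $2^{\Omega(m)}$ queries, $n=2$ & Theorem~\ref{thm:oracle}\\
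Exact oracle, identical agents & Polynomial & $O(nm)$ queries & $O(nm)$ queries & Theorem~\ref{thm:identical}\\
\bottomrule
\end{tabularx}
\end{center}
\end{table}

\subsection{Related Work}

The survey of \citet{suksompong2021} covers many types of constraints in fair division. \citet{dror2023} considered strong FEF1 for complete allocations under matroids that may differ across agents. Interval constraints, with intervals common to all agents, were studied by \citet{li2021} for goods and by \citet{equbal2024} for chores. Under budget constraints, \citet{hu2026} computed FEFx allocations efficiently when each agent has a bounded number of distinct values. The closest work to ours is that of \citet{lim2026}. We use their terminology, as well as their device of duplicating goods so that no single deletion can remove an agent's envy.

Without constraints, FEFx becomes envy-freeness up to any good (EFX) with charity, which was developed by \citet{caragiannis2019} and \citet{chaudhury2021}. Complete EFX allocations may fail to exist for submodular valuations \citep{akrami2026}. For two agents with the same submodular valuation, they exist, but finding one requires exponentially many queries \citep{plaut2020} and is PLS-complete \citep{goldberg2023}; the latter paper also gives a greedy algorithm for gross substitutes. These lower bounds depend on allocating every good, and by Remark~\ref{rem:monotone} they disappear when an unenvied charity is allowed. We are not aware of an earlier lower bound for EFX with an unenvied charity in a setting where optimization is easy.

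The class PLS was introduced by \citet{johnson1988}. We reduce from the problem of finding a locally maximal cut, which is PLS-complete \citep{schaffer1991} even for graphs of maximum degree five \citep{elsasser2011}. Matroids are known to mark the boundary of fast convergence for best responses in congestion games \citep{ackermann2008}. Forcing several occurrences of a variable to agree by requiring paths to be disjoint is a classical idea from NP-hardness proofs for routing problems \citep{even1976}. In our setting, a solution always exists and no agent is obliged to take any particular kind of path, so this obligation has to be derived from fairness.

\section{Preliminaries}
\label{sec:prelim}

We write $[z]$ for $\{1,\dots,z\}$. There are $n$ agents and a set $M$ of $m$ goods. Agent $i\in[n]$ has a nonnegative integer value $v_i(g)$ for each good $g$, encoded in binary, and $v_i(T)=\sum_{g\in T}v_i(g)$. She also has a nonempty family $\F_i\subseteq 2^M$ of \emph{feasible} bundles that is closed under taking subsets. For $D\subseteq M$, let $\OPT_i(D)$ be the maximum of $v_i(T)$ over all $T\subseteq D$ with $T\in\F_i$. An \emph{exact optimization oracle} returns a set attaining this maximum. We consider two concrete classes of constraints.

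\begin{itemize}
\item Under \emph{matching constraints}, each agent has a bipartite multigraph with edge set $M$ and a capacity for each vertex. A bundle is feasible if no vertex meets more of its edges than the capacity permits. These families are exactly the intersections of two partition matroids. With unit capacities, the feasible bundles are the matchings.
\item Under \emph{interval constraints}, each agent has a half-open interval for each good. A bundle is feasible if its intervals are pairwise disjoint.
\end{itemize}
In both cases, exact optimization takes strongly polynomial time, by weighted matroid intersection and by dynamic programming, respectively \citep[see, e.g.,][]{schrijver2003}.

An \emph{allocation} consists of pairwise disjoint bundles $A_i\in\F_i$. The \emph{charity} is $C:=M\setminus\bigcup_iA_i$, and the \emph{utility} of agent $i$ is $u_i:=v_i(A_i)$. The \emph{targets} of agent $i$ are the charity and the bundles of the other agents.

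\begin{definition}
An allocation is \emph{FEFx} if $u_i\ge\OPT_i(D\setminus\{g\})$ for every agent $i$, every target $D$, and every $g\in D$. It satisfies \emph{strong FEF1} if, for every agent $i$ and every nonempty target $D$, this inequality holds for at least one $g\in D$. It is \emph{FEF1} if, for every agent $i$, every nonempty feasible subset $T$ of a target contains a good $g$ with $u_i\ge v_i(T\setminus\{g\})$.
\end{definition}

Each of these notions implies the next one \citep[Proposition~2.4]{lim2026}. To treat the first two together, we say that agent $i$ has \emph{$d$-fold envy} towards a target $D$ if, for every $X\subseteq D$ with $|X|<d$, there is a set $T\subsetneq D$ with $T\in\F_i$, $T\cap X=\varnothing$, and $v_i(T)>u_i$. Thus, $1$-fold envy violates FEFx, and $2$-fold envy violates strong FEF1.

In the problem \textsc{LocalOpt}, we are given circuits for a successor function $S:\{0,1\}^k\to\{0,1\}^k$ and a potential $V:\{0,1\}^k\to\{0,\dots,2^k-1\}$, and we seek a string $x$ with $V(S(x))\le V(x)$. A search problem belongs to PLS if it reduces to \textsc{LocalOpt} in polynomial time, and it is \emph{PLS-complete} if the converse reduction exists as well. We use the theorem of \citet{elsasser2011} that the following problem is PLS-complete: given a graph of maximum degree five with positive integer edge weights, find a cut whose weight cannot be increased by moving one vertex to the other side.

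The next proposition restates the existence argument of \citet{chaudhury2021} and \citet{barman2023}.

\begin{proposition}
\label{prop:pls}
For any class of instances in which feasibility can be tested and exact optimization can be performed in polynomial time, computing an FEFx allocation belongs to PLS. Hence so does computing an allocation that satisfies strong FEF1.
\end{proposition}

\begin{proof}
We search among the allocations that satisfy the FEFx condition for all targets other than the charity. These can be recognized in polynomial time, and they include the empty allocation. The potential is $\sum_iu_i$. If $u_i\ge\OPT_i(C)$ for all $i$, the allocation is FEFx. Otherwise, one pass over the goods finds an inclusion-minimal set $T\subseteq C$ such that $\OPT_j(T)>u_j$ for some agent $j$. By minimality, $T\in\F_j$, and no agent envies a feasible proper subset of $T$. Replacing $A_j$ by $T$ therefore preserves the condition and increases the potential.
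\end{proof}

\section{Matching and Interval Constraints}
\label{sec:main}

Our main result is the following.

\begin{theorem}
\label{thm:main}
The following problems are PLS-complete:
\begin{enumerate}
\item[(a)] computing an FEFx allocation for three agents, under interval constraints or under matching constraints with unit capacities;
\item[(b)] computing an allocation that satisfies strong FEF1 for five agents, under interval constraints or under matching constraints with capacities at most three.
\end{enumerate}
\end{theorem}

Membership follows from Proposition~\ref{prop:pls}. For hardness, let $d:=1$ in part (a) and $d:=2$ in part (b), so that $n=2d+1$. We construct instances in which every allocation without $d$-fold envy reveals a locally maximal cut.

The idea is as follows. Each agent has an acyclic network whose arcs are goods, and her valuable bundles are the paths in this network. A path may describe a cut, and the gain along the path is then essentially the weight of the cut. The agents hold paths describing the current cut and take turns in moving to paths that describe the next one. To evaluate a cut, a path has to read each vertex several times, and the network cannot ensure that these readings agree. This is left to another agent, the \emph{monitor}. A path with contradictory readings intersects all her paths of positive gain, and it contains one of them.

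Sections~\ref{sec:runs} and~\ref{sec:networks} build and analyze the networks. Sections~\ref{sec:intervals} and~\ref{sec:matchings} express them by the two types of constraints.

\subsection{Lanes and Runs}
\label{sec:runs}

Fix a graph with vertex set $[k]$, maximum degree five, and positive integer edge weights of total weight $W$. We identify cuts with strings $x\in\{0,1\}^k$ and write $\cut(x)$ for their weight. Let $N[v]$ consist of the vertex $v$ and its neighbors. For $\tau\in\{0,1\}^{N[v]}$, let $c_v(\tau)$ be the weight of the edges at $v$ whose endpoints receive different bits, and call $v$ \emph{improving} under $\tau$ if changing $\tau_v$ increases $c_v(\tau)$. Let $S(x)$ be obtained from $x$ by changing the bit of the smallest improving vertex, with $S(x)=x$ if there is none. Then $\sum_vc_v(x|_{N[v]})=2\cut(x)$, and either $x$ is locally maximal or $\cut(S(x))\ge\cut(x)+1$.

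Each agent owns $d$ \emph{early} lanes, $d$ \emph{late} lanes, and $d$ \emph{watch} lanes. The early and late lanes are her \emph{main} lanes. We match the $2d$ main lanes of each agent with the $2d$ other agents, and call the agent matched with a lane its \emph{monitor}. Thus, each agent monitors exactly one lane of every other agent. A late lane of agent $i$ and an early lane of agent $j$ form a \emph{flip pair} if $i>j$.

Every lane has its own set of \emph{steps}, arranged in layers $1,\dots,k$. Each step has a \emph{flag} and a \emph{next flag} in $\{0,1\}$.
\begin{itemize}
\item Layer $v$ of a main lane has one step for each triple $(f,\tau,w)$ with $f,w\in\{0,1\}$ and $\tau\in\{0,1\}^{N[v]}$. This step has flag $f$, \emph{reads} $\tau_u$ at each $u\in N[v]$, and \emph{guesses} $w$ at $v$. If $f=0$ and $v$ is improving under $\tau$, it \emph{outputs} $1-\tau_v$ at $v$ and has next flag $1$. Otherwise, it outputs $\tau_v$ at $v$ and has next flag $f$.
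\item Layer $v$ of a watch lane has one step for each pair of bits $(a_v,b_v)$. Both of its flags are $0$.
\end{itemize}
A \emph{run} in a lane consists of one step from each layer, such that the first flag is $0$ and each later flag equals the next flag of the preceding step. A run in a watch lane is described by a pair of strings $(a,b)$. A run in a main lane is \emph{consistent} if all its readings agree with a single string $x$, which we call its \emph{content}. In this case, its outputs form the string $S(x)$. For any strings $x$ and $w$, a main lane has exactly one consistent run with content $x$ and guess $w$.

Two steps in lanes of different agents \emph{clash} in the following cases.
\begin{enumerate}
\item They lie in main lanes that do not form a flip pair, and they read different bits at some vertex.
\item They lie in a flip pair. At some vertex, the reading of the late step differs from the guess of the early step, or the reading of the early step differs from the output of the late step.
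\item One is a watch step $(a_v,b_v)$ in layer $v$. The other is a late step that reads $1-a_v$ at $v$, or an early step that reads $1-b_v$ at $v$.
\item They are watch steps in the same layer, with different pairs of bits.
\end{enumerate}
Two runs of different agents are \emph{compatible} if they contain no clashing steps.

\begin{lemma}
\label{lem:compatible}
Two runs of different agents are compatible if and only if each of them that lies in a main lane is consistent and the applicable condition below holds.
\begin{enumerate}
\item For main lanes that do not form a flip pair, the contents are equal.
\item For a flip pair whose late run has content $x$, the early run has content $S(x)$ and guess $x$.
\item For a watch run $(a,b)$ and a main run, the content is $a$ if the main lane is late, and $b$ if it is early.
\item For two watch runs, the pairs of strings are equal.
\end{enumerate}
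\end{lemma}

\begin{proof}
A main run reads every vertex at least once, and has exactly one guess and one output at every vertex. In the first case, compatibility means that every reading of a vertex by one run equals every reading of this vertex by the other, so both runs are consistent with the same content. In the second case, it means that all late readings agree with the early guess $x$ and that all early readings agree with the late outputs. The former condition makes these outputs equal to $S(x)$. The last two cases are immediate.
\end{proof}

\subsection{The Networks}
\label{sec:networks}

We create the following \emph{network goods}:
\begin{itemize}
\item $n+d$ \emph{default} goods for each agent;
\item one \emph{entry} and $d$ numbered \emph{keys} for each lane;
\item $d$ numbered \emph{tags} for each step;
\item a good $(e,e',h)$ for each ordered pair $(e,e')$ of clashing steps and each $h\in[d]$.
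\end{itemize}
The network $G_i$ of agent $i$ is a directed acyclic graph with a source and a sink, whose arcs are network goods. It consists of the following branches, which have only the source and the sink in common. A \emph{segment} is a directed path with new inner nodes, whose arcs are the listed goods in any order.

\begin{itemize}
\item Each default good of $i$ is an arc from the source to the sink.
\item Each lane of $i$ has a branch with nodes $(v,f)$ for $v\in[k]$ and $f\in\{0,1\}$; both $(k+1,0)$ and $(k+1,1)$ stand for the sink. A segment formed by the entry and the keys of the lane leads from the source to $(1,0)$. For each step $e$ in layer $v$ with flag $f$ and next flag $f'$, a segment leads from $(v,f)$ to $(v+1,f')$. It is formed by the tags of $e$ and all goods $(e,e',h)$ and $(e',e,h)$.
\item Each lane monitored by $i$ has, for each $h\in[d]$, a \emph{shadow} branch of the same shape but with fewer goods. Its first segment is the $h$th key of the lane. The segment of a step $e$ is formed by the $h$th tag of $e$ and the goods $(e,e',h)$ for which $e'$ lies in a lane that is also monitored by $i$.
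\end{itemize}
No good occurs twice in $G_i$. Indeed, clashing steps belong to different agents, agent $i$ monitors none of her own lanes, and a good $(e,e',h)$ can occur only in the $h$th shadow branch of the lane of $e$. The networks have size polynomial in $k$.

By a \emph{path}, we mean the set of goods on a directed path from the source to the sink. Depending on its branch, we speak of a default, main, watch, or shadow path. Every path other than a default path corresponds to a run. Two paths in lanes of different agents are disjoint if and only if their runs are compatible. Shadow paths contain no good that occurs in a watch lane.

Finally, we give each arc of $G_i$ a \emph{gain}, using a positive integer $\pi$ to be fixed later. The key in a shadow branch has gain $\pi$. The entry of a watch, early, or late lane has gain $\pi+1$, $\pi+2$, or $\pi+3$, respectively. In a main lane of $i$, the first tag of a step $(f,\tau,w)$ in layer $v$ has gain $c_v(\tau)$. All other arcs have gain $0$. The total gains of the paths are therefore as follows, where the last two columns refer to consistent runs with content $x$:
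\begin{center}
\begin{tabular}{ccccc}
\toprule
default & shadow & watch & early & late\\
\midrule
$0$ & $\pi$ & $\pi+1$ & $\pi+2+2\cut(x)$ & $\pi+3+2\cut(x)$\\
\bottomrule
\end{tabular}
\end{center}
No path has gain greater than $\pi+3+2W$.

\begin{proposition}
\label{prop:paths}
Let $P_1,\dots,P_n$ be pairwise disjoint, where $P_i$ is a path of $G_i$, and call a path \emph{free} if it is disjoint from all of them. Then at least one of the following statements holds.
\begin{enumerate}
\item[(A)] Some $P_i$ is a consistent main path whose content is a locally maximal cut.
\item[(B)] Some $G_i$ has $d$ pairwise disjoint free paths, each of gain greater than $\gain(P_i)$.
\item[(C)] Some $P_i$ is a main path whose monitor $j$ holds a default path. Moreover, $P_i$ contains $d$ pairwise disjoint shadow paths of $G_j$, none of which contains its entry, and $G_i$ has $d$ pairwise disjoint free watch paths.
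\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that some $P_i$ is a main path with an inconsistent run. Let $s$ be its lane and $j$ its monitor. By Lemma~\ref{lem:compatible}, $P_i$ intersects every main or watch path of every other agent. All other agents therefore hold default or shadow paths, so all watch paths of $G_i$ are free, and we may take one from each watch lane. The path $P_i$ contains all keys of $s$, so it intersects every shadow path for $s$. Consider a path in the $h$th shadow branch of another lane $t$ monitored by $j$. The owner of $t$ is not $i$, so by Lemma~\ref{lem:compatible}, some step $e'$ of this path clashes with some step $e$ of $P_i$. The good $(e',e,h)$ lies on both paths. Hence $P_j$ is a default path. Following the run of $P_i$ in the $d$ shadow branches of $s$ gives $d$ disjoint subsets of $P_i$, so (C) holds.

From now on, assume that all main paths among $P_1,\dots,P_n$ are consistent and that (A) fails. We call an agent \emph{early}, \emph{late}, or a \emph{watcher} according to the lane of her path. By Lemma~\ref{lem:compatible}, there are strings $a$ and $b$ such that all late agents have content $a$, all early agents have content $b$, and all watchers have the pair $(a,b)$. If some agent holds a default or shadow path, then the run $(a,b)$ gives a free path in each of her watch lanes, so (B) holds.

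We may therefore assume that every agent is early, late, or a watcher. If there is a late agent, then $S(a)\ne a$. Consequently, if there are both early and late agents, Lemma~\ref{lem:compatible} leaves two possibilities:
\begin{enumerate}
\item[(I)] $b=a$, and every late agent has a smaller index than every early agent;
\item[(II)] $b=S(a)$, every early agent has a smaller index than every late agent, and all early agents guess $a$.
\end{enumerate}
We now find an agent $i$ and a main run for her that is compatible with the runs of all other agents, has greater gain than $P_i$, and is early if $P_i$ is late and late if $P_i$ is early. Since nobody holds a shadow path, this run gives a free path in each of her $d$ lanes of the chosen kind, which proves (B). In each case, compatibility follows from Lemma~\ref{lem:compatible}.

Suppose that there is a watcher $i$, so that any main run increases her gain. She will take either the early run with content $b$ and guess $a$, or a late run with content $a$. If there is no late agent, she takes the early run. If there are late agents but no early agents, she takes the late run. In case (I), she takes the late run if her index is smaller than those of all early agents, and the early run otherwise; either way, she belongs to no flip pair. In case (II), she takes the early run if her index is smaller than those of all late agents, and the late run otherwise; either way, she forms a flip pair with every agent of the opposite kind.

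Suppose finally that there is no watcher. If there is no late agent or (I) holds, the early agent with the smallest index takes a late run with content $b$. She belongs to no flip pair, and her gain increases by $1$. If there is no early agent or (II) holds, the late agent with the smallest index takes the early run with content $S(a)$ and guess $a$. She forms a flip pair with every other late agent, and her gain increases by $2\cut(S(a))-2\cut(a)-1\ge1$.
\end{proof}

\subsection{Interval Constraints}
\label{sec:intervals}

\begin{proof}[Proof of Theorem~\ref{thm:main} for interval constraints]
Let $\pi:=1$, let $M$ be the set of network goods, and let $K$ be an integer exceeding the sum of all gains in all networks. Number the nodes of $G_i$ by $0,1,\dots,L_i$ in a topological order, starting with the source and ending with the sink. For agent $i$, an arc from node $q$ to node $q'$ has the interval $[q,q')$, and its value is $K(q'-q)$ plus its gain. Every other good has the interval $[0,L_i)$ and value $0$. Every path $P$ of $G_i$ is then feasible and has value $KL_i+\gain(P)$. Conversely, by the choice of $K$, a feasible bundle of value at least $KL_i$ consists of arcs whose intervals tile $[0,L_i)$, so it is a path.

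Consider an allocation without $d$-fold envy. A feasible bundle contains at most one default good, so at least $d$ default goods of each agent lie in the charity. In particular, every feasible subset of the charity is a proper subset. Since agent $i$ has no $d$-fold envy towards the charity, we have $u_i\ge KL_i$, so $A_i$ is a path of $G_i$. We apply Proposition~\ref{prop:paths} to these paths. Statement (B) would give $d$-fold envy towards the charity, and statement (C) would give agent $j$ $d$-fold envy towards $A_i$. Hence (A) holds, and a locally maximal cut can be read off the allocation.
\end{proof}

\subsection{Matching Constraints}
\label{sec:matchings}

Paths correspond to perfect matchings by the standard device of splitting each node in two and joining the two halves by an \emph{idle} edge. This creates a new difficulty. A valuable bundle must now cover all vertices, so the part of a bundle that its monitor envies seems to need as many goods as the monitor's own bundle. As the monitoring relation has cycles, this part cannot always be a proper subset. We resolve the difficulty by padding. Each agent fills her padding with goods that cover one relevant vertex each. For all other agents, the same goods cover two relevant vertices each, so some of them are left over to serve as idle edges.

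The padding is built from a \emph{template}. It consists of \emph{slots}, which come in pairs of equal capacity, and each slot has a \emph{destination}.
\begin{itemize}
\item For $d=1$, there is one pair $(z_1,z_2)$ of capacity $1$. The destination of $z_1$ is this pair, and that of $z_2$ is ``idle''.
\item For $d=2$, there are a pair $(z_1,z_2)$ of capacity $3$ and a pair $(z_3,z_4)$ of capacity $2$. The destination of $z_1$ and $z_3$ is the first pair, that of $z_2$ is the second pair, and that of $z_4$ is ``idle''.
\end{itemize}
In both cases, the template has the following property:
\begin{equation}
\label{eq:template}
\parbox{.85\textwidth}{the slots destined for a pair of capacity $c$ have total capacity at least $c+d-1$, and the slot with destination ``idle'' has capacity $d$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for matching constraints]
By adding isolated nodes, we may assume that the nodes of each network, other than the source and the sink, are numbered $1,\dots,p$. Let $\theta:=2W+3$ and $\pi:=5p\theta+1$, and let $K$ be an integer exceeding the sum of all gains in all networks. In particular, $K>\theta$.

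All agents' bipartite graphs have the same vertices. There is a left vertex $q^+$ for each node $q$ other than the sink, and a right vertex $q^-$ for each node $q$ other than the source; these have capacity $1$. For each $q\in[p]$, there is a copy of the template, in which the first slot of each pair is a left vertex and the second is a right vertex. We call all of these vertices \emph{priced}. In addition, each slot has an unpriced \emph{partner} of the same capacity on the opposite side.

The goods are the network goods and, for each agent $i$, each $q\in[p]$, and each slot $z$ of the template, $3n+4$ \emph{padding} goods of type $(i,q,z)$. Agent $i$ views them as follows.
\begin{itemize}
\item An arc of $G_i$ from $q$ to $r$ joins $q^+$ and $r^-$. Its value is $2K$ plus its gain.
\item Any other network good is \emph{foreign}. It joins the vertices of the source and the sink, and has value $0$.
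\item A good of type $(i,q,z)$ joins slot $z$ of copy $q$ to its partner, and has value $K$.
\item Consider a good of type $(j,q,z)$ with $j\ne i$. If the destination of $z$ is ``idle'', the good is an \emph{idle edge} joining $q^+$ and $q^-$, of value $2K$. Otherwise, it is a \emph{shortcut} joining the two slots of the destination pair in copy $q$, of value $2K-\theta$.
\end{itemize}
The construction takes polynomial time. Let $\Lambda$ be $K$ times the total capacity of the priced vertices. Every good is worth at most $K$ per priced endpoint, plus its gain. Hence a feasible bundle $T$ with $v_i(T)\ge\Lambda$ fills every priced vertex to capacity and contains no foreign good. If $T$ contains an arc entering a node $q\in[p]$, then it contains no idle edge at $q$, so it contains an arc leaving $q$. As $G_i$ is acyclic and the network vertices have capacity $1$, the arcs of $T$ form exactly one path $P$, and
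\begin{equation}
\label{eq:value}
v_i(T)=\Lambda+\gain(P)-\theta\cdot(\text{number of shortcuts in }T).
\end{equation}

Consider an allocation without $d$-fold envy. A feasible bundle contains at most one default good and at most three padding goods of each type. The charity thus contains $d$ default goods of each agent and four padding goods of each type, and all its feasible subsets are proper. Even after $d-1$ goods are deleted, any path $P$ of $G_i$ that remains in the charity can be extended there to a feasible set of value $\Lambda+\gain(P)$: we add an idle edge at each node off $P$ and fill the slots with padding goods of agent $i$. Applying this to default paths shows that $u_i\ge\Lambda$. Hence the network goods of $A_i$ form a path $P_i$ of $G_i$, and $u_i\le\Lambda+\gain(P_i)$ by~\eqref{eq:value}. We apply Proposition~\ref{prop:paths} to these paths. Free paths lie in the charity, so (B) would give $d$-fold envy towards the charity.

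Suppose that (C) holds for agent $i$ and monitor $j$. If $A_i$ contains a shortcut, then
\[
u_i\le\Lambda+(\pi+3+2W)-\theta=\Lambda+\pi .
\]
The $d$ free watch paths of $G_i$ have gain $\pi+1$, so agent $i$ has $d$-fold envy towards the charity. Otherwise, $A_i$ contains as many goods of each type $(i,q,z)$ as the capacity of $z$. Delete any $d-1$ goods from $A_i$. One of the $d$ shadow paths of $G_j$ survives. By~\eqref{eq:template}, the remainder also contains, from the viewpoint of $j$, an idle edge at every $q\in[p]$ and enough shortcuts to fill every pair of slots. This gives a set that is feasible for $j$, fills all priced vertices, and uses at most $5p$ shortcuts, so its value to her is at least $\Lambda+\pi-5p\theta=\Lambda+1$. It is a proper subset of $A_i$, since it omits the entry. As $P_j$ is a default path, we have $u_j\le\Lambda$, so agent $j$ has $d$-fold envy towards $A_i$.

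Hence (A) holds, which completes the reduction.
\end{proof}

The values in both reductions are exponentially large in general. This is to be expected, since the local search in Proposition~\ref{prop:pls} runs in pseudo-polynomial time. Theorem~\ref{thm:main} also limits approximation schemes. If each FEFx inequality is relaxed by a factor $1-\eta$, an allocation can be computed in time polynomial in the input length and $1/\eta$ \citep[Theorem~3.1]{lim2026}. For $\eta<1/\max_iv_i(M)$, the relaxed inequalities are equivalent to the exact ones, because the values are integers. Thus, $1/\eta$ cannot be replaced by $\log(1/\eta)$ unless all problems in PLS can be solved in polynomial time.

\section{Two Agents with Exact Oracles}
\label{sec:oracle}

For general constraints, two agents suffice, and the lower bound needs no complexity assumption. A \emph{query} is a membership query or a call to an exact optimization oracle of either agent.

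\begin{theorem}
\label{thm:oracle}
For arbitrarily large $m$, there are two additive valuations on $m$ goods with the following property. Every randomized algorithm that, for all pairs of downward-closed families $\F_1$ and $\F_2$, finds an allocation satisfying strong FEF1 with probability at least $2/3$ makes $2^{\Omega(m)}$ queries on some such pair. Moreover, strong FEF1 and FEFx are PLS-complete for a class of two-agent instances in which queries can be answered in polynomial time.
\end{theorem}

We reduce from \textsc{LocalOpt}, with functions $S$ and $V$ on $\{0,1\}^k$. The main concern is that an optimization oracle might reveal a maximizer of $V$. We prevent this by \emph{decoys}: whenever a set of goods offers an agent a choice between two strings, it also offers her a decoy, which is at least as valuable and carries no information. Fairness then ensures that nobody keeps a decoy.

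\subsection{The Construction}

There are six \emph{phases} $\varphi\in\Z_6$. Agent $1$ owns the even phases, and agent $2$ owns the odd ones. A \emph{cell} is a set of five goods. We create the following disjoint cells:
\begin{itemize}
\item a cell $c(\varphi,\psi,r,b)$ for all $\varphi,\psi\in\Z_6$, $r\in[k]$, and $b\in\{0,1\}$;
\item six \emph{token} cells for each phase;
\item three cells $o(\varphi)=o(\varphi+3)$.
\end{itemize}
In addition, each agent has three \emph{default} goods, and each phase has two \emph{clock} goods of each denomination $2^0,\dots,2^{k-1}$. Thus, $m=\Theta(k)$. A \emph{clock set} of a phase contains at most one of its clock goods of each denomination.

A \emph{frame} of phase $\varphi$ is given by a string $x^\psi\in\{0,1\}^k$ for each $\psi\in\Z_6$. It consists of $o(\varphi)$, the cells $c(\varphi,\psi,r,x^\varphi_r)$ for all $\psi$ and $r$, and the cells $c(\psi,\varphi,r,1-x^\psi_r)$ for all $\psi\ne\varphi$ and all $r$. We call $x^\varphi$ its \emph{content}. A \emph{pattern} is a frame together with six more cells. For a \emph{regular} pattern, these are the token cells of $\varphi$. For a \emph{decoy}, they are the cells $c(\varphi,\psi,r,1-x^\varphi_r)$ for one fixed $r$ and all $\psi$. A regular pattern is \emph{correct} if $x^{\varphi+1}=S(x^\varphi)$ and $x^{\varphi+2}=S(S(x^\varphi))$. Directly from the definitions, regular patterns of phases $\varphi\ne\psi$, with strings $x$ and $y$, are disjoint if and only if
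\begin{equation}
\label{eq:disjoint}
\psi\ne\varphi+3,\qquad x^\varphi=y^\varphi,\qquad\text{and}\qquad x^\psi=y^\psi .
\end{equation}
A \emph{realization} of a pattern consists of four goods from each of its cells, so it has $B:=4(11k+7)$ goods. A \emph{shadow} of phase $\varphi$ selects one of the two cells $c(\psi,\varphi,r,\cdot)$ for each $\psi\in\{\varphi,\varphi+2,\varphi+4\}$ and each $r$, and consists of three goods from each selected cell. It has $9k$ goods.

The feasible bundles of an agent are the subsets of the following sets, where the pattern and the clock set always belong to the same phase of this agent:
\begin{enumerate}
\item a realization of a decoy, together with any clock set;
\item a realization of a regular pattern with one good removed, together with any clock set;
\item a realization of a correct pattern with content $x$, together with a clock set whose denominations add up to at most $V(x)$;
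\item a shadow of a phase of the other agent;
\item one of her default goods.
\end{enumerate}
Let $U:=9k\cdot2^k$. An agent values each good in the cells of her patterns at $U$, and each of her clock goods at its denomination. The goods in the shadows of item~4 lie in cells whose two phases both belong to the other agent, so they occur in none of her patterns; she values them at $B\cdot2^k-1$ each. She values her default goods at $BU-9k-1$ and all remaining goods at $0$. These valuations do not depend on $S$ or $V$.

A realization is worth $BU$, and a shadow is worth $BU-9k$. Since $U>2^k+9k$, a feasible bundle that is worth at least as much as a default good is a default good, a whole shadow, or a whole realization of a decoy or correct pattern together with a clock set.

\subsection{Analysis}

\begin{lemma}
\label{lem:simulate}
Every query can be answered in polynomial time with $O(1)$ evaluations of $S$ and $V$.
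\end{lemma}

\begin{proof}
Consider an optimization query for a set $D$. For items 1, 2, 4, and 5, the best subset of $D$ can be found without evaluating $S$ or $V$. Indeed, once we fix the phase and, for a decoy, the index $r$, each bit of each string can be chosen independently of the others.

A subset of a set from item 3 is covered by item 2 unless it contains a whole realization. If $D$ contains a realization of a decoy of the same phase, then item 1 is at least as good. Otherwise, all regular patterns of this phase that are realized in $D$ have the same content $x$, since two contents that differ at position $r$ would supply the cells of a decoy. If there is such a pattern, we evaluate $S(x)$, $S(S(x))$, and $V(x)$, test whether $D$ contains a realization of a correct pattern, and choose the clock goods greedily from the largest denomination downwards.

Finally, a set $D$ is feasible for agent $i$ if and only if she values all its goods positively and $\OPT_i(D)=v_i(D)$.
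\end{proof}

\begin{lemma}
\label{lem:extract}
In every allocation satisfying strong FEF1, some agent holds a realization of a correct pattern with a content $y$ such that $V(S(S(y)))\le V(y)$.
\end{lemma}

\begin{proof}
Two default goods of each agent lie in the charity, so each bundle is worth at least a default good to its owner. Each bundle therefore takes at least three goods from every cell that it touches, and the two bundles touch no common cell. Call an agent \emph{active} if she holds a realization. Suppose that a correct pattern with content $x$ has only untouched cells and that no agent is active in its phase. Then, after the deletion of any one good, the charity still contains a realization of this pattern and a clock set of value $V(x)$. Hence
\begin{equation}
\label{eq:free}
\text{the owner of this pattern has utility at least } BU+V(x).
\end{equation}

Suppose that an agent holds a decoy of phase $\varphi$. For some $r$, her bundle touches all cells $c(\varphi,\cdot,r,\cdot)$. Every pattern of the other agent, and every shadow that is feasible for the other agent, uses one of these cells, so the other agent holds a default good. However, the decoy bundle has four goods in each cell of some shadow of phase $\varphi$, so it contains a shadow after the deletion of any good. This violates strong FEF1. Hence all realizations that are held belong to correct patterns.

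Suppose that no agent is active. If agent $2$ holds a shadow of phase $\varphi$, then agent $1$ has a correct pattern of phase $\varphi+2$ that avoids it: for each $r$, we let the $r$th bit of the content differ from the bit of the selected cell $c(\varphi+2,\varphi,r,\cdot)$. If agent $2$ holds a default good, we take any correct pattern of agent $1$. In either case, the pattern also avoids the bundle of agent $1$, contradicting~\eqref{eq:free}.

Suppose that exactly one agent is active, in phase $\varphi$ with content $x$. The other agent has a correct pattern of phase $\varphi+1$ with content $S(x)$ whose string for phase $\varphi$ is $x$. This pattern avoids the active bundle by~\eqref{eq:disjoint}, and it avoids her own default good or shadow. This again contradicts~\eqref{eq:free}.

Thus both agents are active. By~\eqref{eq:disjoint}, their phases are consecutive, say $\varphi-1$ and $\varphi$, and their contents are $y$ and $S(y)$ for some $y$. Both patterns have the string $z:=S(S(y))$ for phase $\varphi+1$. Take a correct pattern of phase $\varphi+1$ with content $z$ whose strings for phases $\varphi-1$ and $\varphi$ are $y$ and $S(y)$. It exists because correctness only prescribes the strings for phases $\varphi+2$ and $\varphi+3$. By~\eqref{eq:disjoint}, it avoids both bundles. Its owner is active in phase $\varphi-1$ and has utility at most $BU+V(y)$, so~\eqref{eq:free} gives $V(z)\le V(y)$.
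\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
If $V(S(S(y)))\le V(y)$, then $y$ or $S(y)$ solves \textsc{LocalOpt}. PLS-completeness therefore follows from Lemmas~\ref{lem:simulate} and~\ref{lem:extract} and Proposition~\ref{prop:pls}. By the same lemmas, an algorithm with $Q$ queries solves \textsc{LocalOpt} with $O(Q+1)$ evaluations of $S$ and $V$.

For completeness, we recall why this takes $2^{\Omega(k)}$ evaluations, using a hidden path in the spirit of \citet{aldous1983}. Let $L:=\lfloor2^{k/2}/4\rfloor$ and $z_0:=0^k$, and let $z_1,\dots,z_L$ be distinct nonzero strings chosen uniformly at random. Set $V(z_t):=t+1$ and $S(z_t):=z_{\min\{t+1,L\}}$, and set $V(x):=0$ and $S(x):=z_0$ for all other $x$. The only solution is $z_L$. Consider an algorithm with fewer than $L$ evaluations, where we count its output as an evaluation. It can succeed only by evaluating some $z_t$ with $t\ge1$ that no previous evaluation has returned. Until this first happens, each evaluation does so with probability at most $L/(2^k-L)$. The success probability is thus at most $L^2/(2^k-L)\le1/12$. As $m=\Theta(k)$, the theorem follows.
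\end{proof}

\section{Identical Agents}
\label{sec:identical}

We now assume that all agents have the same valuation $v$ and the same family $\F$, and we write $\OPT$ for $\OPT_i$.

\begin{theorem}
\label{thm:identical}
For $n$ identical agents, an FEFx allocation can be computed in strongly polynomial time with $O(nm)$ calls to an exact optimization oracle.
\end{theorem}

Algorithm~\ref{alg:descend} lowers a threshold $\tau$ and shrinks the bundles accordingly. Shrinking bundles by donating goods was used by \citet{caragiannis2019}; here, the donated goods are recycled into new bundles. Since goods are donated one at a time, a single new bundle always suffices to make the charity unenvied again, so we can stop at exactly $n$ bundles.

\begin{algorithm}[t]
\caption{Computing an FEFx allocation for identical agents}
\label{alg:descend}
\begin{algorithmic}[1]
\State $t\gets0$ and $C\gets M$
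\While{$t<n$}
  \State $\tau\gets$ the maximum of $\OPT(C)$ and all values $v(A_j\setminus\{g\})$ with $j\le t$ and $g\in A_j$
  \If{$\OPT(C)=\tau$}
    \State $t\gets t+1$, and move a feasible set of value $\tau$ from $C$ to a new bundle $A_t$
  \Else
    \State choose $j\le t$ and $g\in A_j$ with $v(A_j\setminus\{g\})=\tau$, and move $g$ from $A_j$ to $C$
    \If{$\OPT(C)>\tau$}
      \State $T\gets$ an inclusion-minimal subset of $C$ with $\OPT(T)>\tau$
      \State $t\gets t+1$, and move $T$ from $C$ to a new bundle $A_t$
    \EndIf
  \EndIf
\EndWhile
\State \Return $(A_1,\dots,A_n)$
\end{algorithmic}
\end{algorithm}

\begin{proof}
We claim that, after each iteration, all bundles are feasible and
\[
v(A_j)\ge\tau,\qquad v(A_j\setminus\{g\})\le\tau,\qquad\OPT(C)\le\tau\qquad\text{for all }j\le t\text{ and }g\in A_j .
\]
For $t=n$, these inequalities imply FEFx. When $\tau$ is recomputed, the last two inequalities hold by its definition. They also show that $\tau$ does not increase, so the first inequality is preserved.

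If $\OPT(C)=\tau$, the new bundle has value $\tau$ and the charity shrinks, so the claim holds. Otherwise, the shrunken bundle has value $\tau$, and only the inequality for the charity may fail. In this case, the minimal set $T$ is feasible, since a best feasible subset of $T$ has value greater than $\tau$ and must therefore equal $T$. Its proper subsets have value at most $\tau$. Moreover, $T$ contains the donated good $g$, because the charity without $g$ has no feasible subset of value greater than $\tau$. The remaining charity is thus a subset of the old one, which proves the claim.

Each iteration creates a bundle or removes a good from one. There are $n$ bundles, and a bundle never grows, so there are at most $n(m+1)$ iterations. Each iteration makes at most two oracle calls, apart from the construction of $T$, which takes one pass over the goods and happens at most $n$ times.
\end{proof}

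\begin{remark}
\label{rem:monotone}
The proof uses only that $v$ is monotone. Without constraints, we have $\OPT=v$, so for any number of agents with the same monotone valuation, $O(nm^2)$ value queries suffice to find an EFX allocation in which nobody envies the charity.
\end{remark}

\section{Conclusion}

We have shown that efficient optimization for each agent does not make FEFx or strong FEF1 tractable. Both notions are PLS-complete for a few agents under matching or interval constraints, and they require exponentially many calls to exact oracles for two agents. Together with the algorithm of \citet{lim2026}, this separates FEF1 from strong FEF1 in settings where no agent faces a hard optimization problem. For identical agents, on the other hand, efficient optimization is enough.

The main question that remains is the one of \citet{barman2023} for a single matroid, which includes additive valuations without constraints. Our reductions use that an agent cannot improve her bundle by mixing it with a bundle from another lane. The exchange property of a matroid always permits such mixing, so a hardness proof for that case would need an additional idea. Conversely, Theorems~\ref{thm:main} and~\ref{thm:oracle} show that an algorithm would have to use more than the ability to optimize. It would also be interesting to know whether two agents suffice in Theorem~\ref{thm:main}, whether the hardness persists when the agents share the same graph or the same intervals, and whether Remark~\ref{rem:monotone} extends to a fixed number of distinct valuations.

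\end{document}
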